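\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\G}{\mathcal G}
\newcommand{\bin}[3]{\left(\begin{smallmatrix}#1&#2\\#2&#3\end{smallmatrix}\right)}

\begin{document}
\begin{center}
{\Large\bf Lattices Without Roots in a Given Genus}\\[1.5\baselineskip]
Claude. Autonomous unpublished manuscript\\[1.5\baselineskip]
{\bf ABSTRACT}
\end{center}

Every genus of positive definite integral lattices of dimension $n\ge 26$ contains a lattice with no vector of norm 1 or 2. In particular, every even genus in these dimensions contains a lattice of minimal norm at least 4. The bound 26 is best possible, both for odd and for even lattices.

\section{Introduction}

For odd lattices of determinant 1 the assertion in the abstract is known. The Conway--Thompson theorem \cite[p.~46]{MH} covers $n\ge37$, dimensions 26 to 28 are treated in \cite{Bo1}, \cite{BV}, and Conway and Sloane \cite{CS} closed the gap. Some further genera of small determinant have been studied by computer \cite{King}, \cite{CT}.

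For arbitrary determinant, the problem is to say which genera contain no lattice without roots. It is raised in \cite{Det} for even lattices with $n\le23$. We solve it for $n\ge26$, where there are no such genera, and do not treat the lower dimensions. Borcherds' enumerations \cite{Bo1}, \cite{Bo2} show that all unimodular lattices, and all even lattices of determinant 2, have roots when $n=25$. So 26 cannot be lowered.

Lattices are positive definite and, apart from duals, integral. The norm of $x$ is $x\cdot x$, a {\em root} is a vector of norm 1 or 2, and $\langle a,b,\ldots\rangle$ is a diagonal form. We write $L^*$ for the dual of $L$ and $L_p$ for $L\otimes\Z_p$. From now on $V$ is a positive definite rational quadratic space of dimension $n\ge26$.

Suppose that $L$ has finite index in $M$ and that $M'$ is in the genus of $M$. Transporting $L_p$ by an isometry $M_p\to M'_p$, for each $p$ dividing the index, defines a sublattice of $M'$ in the genus of $L$. It is therefore enough to consider {\em maximal} lattices, those contained in no larger integral lattice on $V$.

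Let $M$ be maximal, of determinant $d$. No nonzero element of $M^*/M$ has integral norm. Hence there is no element of order $p^2$, since $p$ times such an element would have integral norm. For odd $p$ it follows that $M_p$ is the sum of a unimodular lattice and $p$ times a form that is anisotropic mod $p$, and so has rank at most 2. On the 2-part of $M^*/M$ the map $x\mapsto 2x\cdot x \pmod 2$ is additive, so that part has order at most 2. Thus
\begin{equation}\label{two}
M^*/M \mbox{ can be generated by two elements, and } 4\nmid d .
\end{equation}

Maximal lattices on $V$ of the same parity lie in one genus. At odd primes, and at 2 for even lattices, this is \cite[91:2]{OM}. At 2 for odd $d$ it is \cite[93:16]{OM}. In the remaining case $M_2=U\oplus\Z_2r$, where $U$ is odd unimodular and $r\cdot r$ is twice a unit. As $U$ represents every 2-adic integer, some $r+2x$ with $x\in U$ has norm 2. This vector splits off, and Witt's theorem and \cite[93:16]{OM} apply to its complement.

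By \eqref{two} and the uniqueness at odd primes, $d$ depends only on $V$. So every lattice on $V$ of determinant $d$ is maximal. Let $\G(V)$ be the genus of even maximal lattices on $V$ if there are any, and the genus of odd ones otherwise. Then
\begin{equation}\label{embed}
\mbox{every even lattice in $V$, of any rank, lies in a member of }\G(V).
\end{equation}
To see this, enlarge it to a lattice $E$ that is maximal among even lattices, and then to a maximal lattice. All such $E$ lie in one genus \cite[91:2]{OM}, so if $\G(V)$ is even the second step changes nothing.

We need only find a lattice without roots in $\G(V)$. For suppose $M\in\G(V)$ is even and has no roots. Let $v\in M$ satisfy $v\cdot v\equiv0\pmod4$, with $v\cdot z$ odd for some $z\in M$. Replacing $v$ by $v+2z$ changes its norm by $4 \pmod 8$, so the lattice
\begin{equation}\label{nb2}
\{x\in M: x\cdot v\equiv0 \ (\mathrm{mod}\ 2)\}+\Z\,\tfrac12 v ,
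\end{equation}
which has determinant $d$, can be made even or odd as we please. In the odd case the new vectors have odd norm, so there are no roots unless $v+2M$ contains a vector of norm 4.

At least $2^{n-2}$ classes of $M/2M$ have norm divisible by 4, and by \eqref{two} at most two of them lie in $2M^*$. On the other hand there are at most $\binom{n+4}{5}$ pairs $\pm x$ of norm 4 (cf.\ \cite{DGS}). Indeed the quintic form
$$(x\cdot y)\,\bigl(4(x\cdot y)^2-y\cdot y\bigr)\,\bigl((x\cdot y)^2-y\cdot y\bigr)$$
vanishes at every $y\in M$ of norm 4 except $\pm x$, so these forms are independent. Since $2^{n-2}>2+\binom{n+4}5$, a suitable $v$ exists, and the odd maximal genus also contains a lattice without roots.

\section{Averages}

Roots occur in pairs, so a genus in which the average number of roots is below 2 contains a lattice with none. This is the argument of Conway and Thompson, as applied to dimension 33 in \cite{CS}. By Siegel's theorem \cite{Si}, the number of vectors of norm $t$, averaged over the genus of $M$ with weights $|\mathrm{Aut}|^{-1}$, is
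$$
\frac{\pi^{n/2}\,t^{n/2-1}}{\Gamma(n/2)\sqrt d}\ \sum_{q\ge1}\ \sum_{a\in(\Z/q)^\times} G(a,q)\,e^{-2\pi i at/q},
\qquad
G(a,q)=q^{-n}\!\!\sum_{x\in M/qM}\!\! e^{2\pi i a\,x\cdot x/q}.
$$

Let $M$ be maximal. Squaring the Gauss sum and using \eqref{two} gives
$$|G(a,q)|^2\le q^{-n}\,\#\{x\in M/qM: 2x\in qM^*\}\le\bigl(\gcd(2,q)/q\bigr)^{n-2}.$$
The terms with $q\ge3$ therefore contribute less than $0.001$ to the double sum. The term $q=1$ is 1, and $G(1,2)$ is 1 if $M$ is even and 0 if $M$ is odd. So the average number of roots is at most
$$
\frac{(\epsilon+0.001)\,c_n}{\sqrt d},\qquad c_n=\frac{\pi^{n/2}(1+2^{n/2-1})}{\Gamma(n/2)},
$$
where $\epsilon=2$ for even and $\epsilon=1$ for odd lattices.

We have $c_{34}<0.89$, $c_{35}<0.55$ and $c_{n+2}<(4\pi/n)c_n$, which settles all $n\ge34$. Also $c_{26}<24.84$, so
\begin{equation}\label{large}
\mbox{for $n=26$ we may assume $d<625$, and $d<157$ if $M$ is odd.}
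\end{equation}

\section{Neighbors}

The other cases use Kneser's neighbors \cite{Kn}. Let $h>1$ be odd, and let $v\in M$ have inner product prime to $h$ with some $z\in M$. Suppose that
\begin{itemize}
\item[(a)] $v\cdot v\equiv0\pmod h$;
\item[(b)] $v\cdot r\not\equiv0\pmod h$ for every root $r$ of $M$;
\item[(c)] every vector of $jv+hM$, for $0<j<h$, has norm greater than $2h^2$.
\end{itemize}
By (a) we can add a multiple of $hz$ to $v$ so that $h^2$ divides its norm. Then
$$\{x\in M:x\cdot v\equiv0\ (\mathrm{mod}\ h)\}+\Z\,\tfrac1h v$$
is integral and has the same determinant and parity as $M$. By (b) and (c) it has no roots. If $M$ belongs to $\G(V)$, so does this neighbor.

To check (c) we project onto sublattices $A_{m-1}\subset M$. The image of $M$ lies in $A_{m-1}^*$, which is the projection of $\Z^m$. If $x\in\Z^m$ has distinct coordinates, its projection has norm
\begin{equation}\label{var}
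\frac1m\sum_{i<k}(x_i-x_k)^2\ \ge\ \frac{m^3-m}{12}.
\end{equation}
Unless the coordinates form a set of consecutive integers, we may add $(m^2-1)/m$ to the right side. For after sorting them, there is for each $s=1,\ldots,m-1$ an $i$ with $x_{i+s}-x_i\ge s+1$.

For $h=3,5,7,25$ let $N(h)$ be the Niemeier lattice with root system $A_2^{12}$, $A_4^6$, $A_6^4$, $A_{24}$ respectively \cite[Chap.~16]{SPLAG}. Let $u_h\in N(h)$ be the vector equal to
$$\rho_h=\bigl(-\tfrac{h-1}2,\ldots,-1,0,1,\ldots,\tfrac{h-1}2\bigr)$$
in each component. These are the Weyl vectors used in the constructions of the Leech lattice in \cite[Chap.~24]{SPLAG}. For the use of neighbors to control root systems see also \cite{Ch}.

The vector $u_h$ has norm $2h(h+1)$, has inner product 1 with some root, and satisfies (b) in $N(h)$. By \eqref{var}, the vectors of $ju_h+hN(h)$ have norm at least $2h(h+1)$ when $j$ is prime to $h$. When $h=25$ and $j=5,10,15,20$, we divide the coordinates into five consecutive blocks of five, and \eqref{var} gives the lower bound $25\cdot5\cdot10=2h^2$.

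Call a vector $b$ of a lattice $B$ {\em regular} mod $h$ if $b\cdot r\not\equiv0\pmod h$ for all roots $r$ of $B$. Taking $v=u_h+b$, we have shown:
\begin{equation}\label{crit}
\parbox{0.85\textwidth}{\em If $b\in B$ is regular mod $h$ and has norm divisible by $h$, and if $b\notin5B$ when $h=25$, then $N(h)\oplus B$ has a neighbor of the same parity without roots.}
\end{equation}

\section{Dimensions 26 to 33}

In this section $n\le33$ and $V$ contains $\Q^{24}$, the sum of 24 squares. By the Hasse--Minkowski theorem $V$ represents every positive definite space of dimension at most $n-3$, so the second condition is automatic for $n\ge27$.

By \eqref{embed}, $\G(V)$ contains a lattice $N\oplus B$, where $N$ is even unimodular of dimension 24 and $2\le\dim B\le9$. The possible $N$ form a single genus, so we may take $N$ to be any $N(h)$ or the Leech lattice $\Lambda$. The roots of $B$ generate a lattice $R$, whose components are at most one $\Z^m$ together with root lattices of types $A$, $D$, $E$. If $R=0$ then $\Lambda\oplus B$ has no roots.

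Suppose first that $R\ne0$ has no component $E_7$ or $E_8$. Consider the sequence
$$1,\ 7,\ 2,\ 11,\ 3,\ 4,\ 6,\ 8 .$$
For $1\le m\le9$, let $t_m$ consist of its first $m$ terms if $m$ is even, and of its first $m-1$ terms followed by 5 if $m$ is odd. The norm of $t_m$ is divisible by 25, and mod 25 its entries are nonzero and distinct up to sign. Hence each vector in Table 1 has norm divisible by 25 and is regular mod 25. For $E_6$ we must also check the 40 roots outside $A_5\oplus A_1$. Their inner products are $s\pm10$, where $s\in\{\pm1,\pm3,\pm5,\pm7,\pm11,\pm13\}$ is a sum of three entries of $(t_3,-t_3)$.

\begin{table}[ht]
\caption{Regular vectors mod 25 with norm divisible by 25.}
$$
\begin{array}{ll}
\mbox{lattice}&\mbox{vector}\\ \hline
\Z^m & t_m\\
D_m & 2t_m\\
A_{2m-1} & (t_m,-t_m)\\
A_{2m} & (t_m,-t_m,0)\\
E_6\supset A_5\oplus A_1 & (t_3,-t_3;\,10,-10)\\ \hline
A_i\oplus A_k\ \ (i,k\le2)\quad & r+7r', \mbox{ for roots } r\in A_i,\ r'\in A_k\\
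A_2\oplus\Z & (1,2,-3;\,6)
\end{array}
$$
\end{table}

Except for $\Z$, $A_1$ and $A_2$ taken singly, each vector in the table has inner product prime to 5 with some root. Adding such vectors over the components of $R$, using one of the last two rows if necessary, we obtain $b\notin5B$ as required in \eqref{crit}. This leaves
$$R=A_2,\quad \Z\oplus A_1,\quad A_1,\quad \Z .$$
For $A_2$ apply \eqref{crit} with $h=7$ and $b=(1,2,-3)$. For $\Z\oplus A_1$ apply it with $h=3$ and $b$ the sum of the two generators.

Now let $\pm r$ be the only roots of $B$. We take $N=\Lambda$ and $h=3$. Each residue mod 3 is the norm of more than $9\cdot10^{10}$ classes of $\Lambda/3\Lambda$, whereas $\Lambda$ has fewer than $4\cdot10^{10}$ vectors of norm at most 12 \cite[Chap.~4]{SPLAG}. Since $\Lambda$ is even, there are classes with norm $\equiv0,1,2\pmod3$ whose minimal norms are at least $18,16,14$ respectively.

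Consider the classes $b=r+y$ of $B/3B$, where $y\ne0$ and $y\cdot r\equiv0\pmod3$. They are regular and contain no roots. Suppose one of them contains no vector of norm 4. Its minimal norm is then at least $3,5,7$ according as $b\cdot b\equiv0,2,1\pmod3$. Adding the corresponding class of $\Lambda/3\Lambda$ gives a $v$ that satisfies (a), (b) and (c).

Suppose instead that every class $r+y$ contains a vector of norm 4. If $r\cdot r=1$, write $B=\Z r\oplus C$. Every nonzero class of $C/3C$ then contains a vector of norm 3. All inner products in $C$ are therefore divisible by 3, so there are at most $2\dim C$ vectors of norm 3. This forces $B=\langle1,3\rangle$, and \eqref{crit} applies with $h=7$ and $b=(2,1)$.

If $r\cdot r=2$, every $y$ has norm $2\pmod3$, which is possible only if $\dim B=2$. A vector $x$ of norm 4 in $r+y$ has $x\cdot r=-1$, since $x\cdot r=2$ would make $x-r$ a further root. Thus $B\cong\bin214$. Let $u\in\Lambda$ have norm 8, which is then the minimal norm in $u+2\Lambda$. The even form of \eqref{nb2}, with $v\equiv u+x$ mod 2, has no roots.

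There remains the case when $R$ contains $E_7$. The glue class $[i]$ of $A_{31}$ has minimal norm $i(32-i)/32$. Let $K$ be the union of the classes with $8\mid i$. It is an even lattice of determinant 2, and $K^*$ is the union of the classes with $4\mid i$. The class $[4]$ has norm $7/2$, so $K$ glues with $A_1$ to an even unimodular lattice, as does $N\oplus E_7$. By Witt's theorem $K$ and $N\oplus E_7$ span isometric spaces, and by \eqref{embed} some $M\in\G(V)$ contains $K$.

The only nonzero vectors of norm at most 2 in $K^*$ are the roots of $A_{31}$. So the other roots of $M$ lie in $B'=M\cap K^\perp$. As $\dim B'\le2$ there are at most four pairs of them, and some $b\in B'$ is regular mod 37.

Let $u\in A_{31}$ have as coordinates the integers from $-18$ to $18$ other than $0,\pm a,\pm c$. Here $(a,c)$ is to be a nonzero multiple mod 37 of one of
$$(1,6),\qquad(3,4),\qquad(1,4).$$
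For these three pairs $a^2+c^2$ is respectively zero, a nonzero square and a nonsquare mod 37. Since $u\cdot u\equiv-2(a^2+c^2)$, we can choose $(a,c)$ so that $v=u+b$ satisfies (a) and (b) with $h=37$.

In each case $c/a\not\equiv\pm2,\pm\frac12\pmod{37}$, so no multiple of $\{0,\pm a,\pm c\}$ consists of five consecutive residues. The coordinates of a vector in $ju+37\Z^{32}$ are therefore distinct and not consecutive. The sharpened form of \eqref{var} gives the lower bound
$$2728+\frac{1023}{32}>2738=2\cdot37^2 ,$$
which proves (c).

\section{Dimension 26}

It remains to treat $n=26$ when $V$ does not contain $\Q^{24}$. For $h=5$ or $3$, let $K$ be the orthogonal complement of a root in $N(h)$. It has determinant 2, its root system is $A_4^5A_2$ or $A_2^{11}$, and the norms in $K^*\setminus K$ are $\equiv\frac32\pmod2$. We can write $V=\Q K\oplus W$ with $\dim W=3$, and by hypothesis $W$ does not represent 2.

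Choose $M\in\G(V)$ containing $K$, and put $B=M\cap W$. The index of $K\oplus B$ in $M$ is 1 or 2, so $M_p=K_p\oplus B_p$ for odd $p$. In particular the form on $B/pB$ has rank 3, 2 or 1 according as the power of $p$ dividing $d$ is $1$, $p$ or $p^2$.

A root of $M$ outside $K\oplus B$ would project to a vector of norm $\frac12$ in $W$, which is impossible. For the same reason $B$ has no vector of norm 2. Hence the roots of $M$ are those of $K$, together with at most one pair $\pm e\in B$ of norm 1.

First take $h=5$ and
$$u=(\rho_5,\rho_5,\rho_5,\rho_5,\rho_5;\,a,0,-a)\in A_4^5\oplus A_2 ,$$
where $a=1$ or 2, so that $u\cdot u\equiv2$ or $-2\pmod5$. For any $b\in B$ the vector $v=u+b$ satisfies (c), since \eqref{var} gives the bound $52$. So it is enough to find a regular $b$ with $b\cdot b\equiv\pm2\pmod5$.

If $25\nmid d$, the form on $B/5B$ has rank at least 2 and represents 2. This suffices when $e$ is absent. When $e$ is present, take $c\in B$ orthogonal to $e$ with norm prime to 5, and use one of $e+c$ and $e+2c$.

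If $d=25q$, then $B_5\cong\langle\alpha,5,10\rangle$, and comparison of determinants shows that $\alpha$ and $q$ are in the same square class mod 5. When $\alpha$ is a nonsquare, $e$ is absent and $b$ exists. We may therefore assume
$$d=25q,\qquad q\equiv\pm1\pmod5 .$$

Now start again with $h=3$, which may change $M$ and $B$ but not $d$. Let $u$ equal $\rho_3$ in each of the eleven components. It has norm 22, and \eqref{var} gives the bound $22>18$ in (c). So it is enough to find a regular $b\in B$ with $b\cdot b\equiv2\pmod3$. If $3\nmid d$ there is one: the form on $B/3B$ represents 2, and if $e$ is present its complement represents 1.

If $3\mid d$, then \eqref{two} and \eqref{large} leave only $d=150$, $225$ and $525$. For $d=225$ we have $B_3\cong\langle\beta,3,3\rangle$, and determinants give $\beta\equiv2\pmod3$. So $e$ is absent and $b$ exists. For $d=150$ and $525$ the form on $B/3B$ has rank 2, so $b$ exists if $e$ is absent. If $e$ is present then $M$ is odd, and \eqref{large} leaves only $d=150$.

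In this last case $B$ has determinant 75 or 300, and its form has rank 1 mod 5. The complement of $e$ in $B$ is thus 5 times an integral binary form $C$ of determinant 3 or 12. If $C$ represents 2, we add to $e$ an orthogonal vector of norm 10 to obtain $b$. Otherwise reduction theory shows that $C$ is one of
$$\langle1,3\rangle,\quad\langle1,12\rangle,\quad\langle3,4\rangle,\quad\bin424 .$$
All four are rationally equivalent to $\langle1,3\rangle$, so $W\cong\langle1,5,15\rangle$. We may then replace $M$ by
$$K\oplus\langle5\rangle\oplus\bin414 ,$$
which is also an odd lattice on $V$ of determinant 150. Now $e$ is absent, and the generator of $\langle5\rangle$ serves as $b$. This completes the proof.

\begin{thebibliography}{99}

\bibitem{BV} R. Bacher and B. Venkov, R\'eseaux entiers unimodulaires sans racines en dimensions 27 et 28, {\em Monogr. Enseign. Math.} {\bf 37} (2001), 212--267.

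\bibitem{Bo1} R. E. Borcherds, {\em The Leech Lattice and Other Lattices}, Ph.D. thesis, Cambridge; arXiv:math/9911195.

\bibitem{Bo2} R. E. Borcherds, Classification of positive definite lattices, {\em Duke Math. J.} {\bf 105} (2000), 525--567.

\bibitem{Ch} G. Chenevier, Unimodular hunting, arXiv:2410.18788.

\bibitem{CT} G. Chenevier and O. Ta\"ibi, Unimodular lattices of rank 29 and related even genera of small determinant, arXiv:2601.19780.

\bibitem{CS} J. H. Conway and N. J. A. Sloane, A note on optimal unimodular lattices, {\em J. Number Theory} {\bf 72} (1998), 357--362.

\bibitem{SPLAG} J. H. Conway and N. J. A. Sloane, {\em Sphere Packings, Lattices and Groups}, 3rd ed., Springer, 1999.

\bibitem{DGS} P. Delsarte, J.-M. Goethals and J. J. Seidel, Bounds for systems of lines, and Jacobi polynomials, {\em Philips Res. Rep.} {\bf 30} (1975), 91--105.

\bibitem{Det} {\em Determinant lower bounds for even rootless lattices}, preprint, arXiv:2612.34060.

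\bibitem{King} O. D. King, A mass formula for unimodular lattices with no roots, {\em Math. Comp.} {\bf 72} (2003), 839--863.

\bibitem{Kn} M. Kneser, Klassenzahlen definiter quadratischer Formen, {\em Arch. Math.} {\bf 8} (1957), 241--250.

\bibitem{MH} J. Milnor and D. Husemoller, {\em Symmetric Bilinear Forms}, Springer, 1973.

\bibitem{OM} O. T. O'Meara, {\em Introduction to Quadratic Forms}, Springer, 1963.

\bibitem{Si} C. L. Siegel, \"Uber die analytische Theorie der quadratischen Formen, {\em Ann. of Math.} {\bf 36} (1935), 527--606.

\end{thebibliography}
\end{document}
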